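\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\title{\bf Optimal strong approximations for the charged-polymer Hamiltonian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\def\e{{\mathrm E}}
\def\p{{\mathrm P}}
\def\z{{\mathbf Z}}
\def\1{\mathbf{1}}
\def\d{{\rm d}}

\begin{document}
\maketitle

\begin{abstract}
We find sharp almost-sure rates for the approximation of the charged-polymer Hamiltonian $H_n$ by a time-changed Brownian motion. For $d\ge3$ and every $p>2$, the error $o(n^{1/p})$ is attainable if and only if the charges have a finite $p$th moment. Similar equivalences hold, with random clocks, for $d=2$, and for $d=1$ when $p<6$. In one dimension the exponent stops improving at $5/12$, as long as the Brownian motion is independent of the walk and the clock. In two dimensions the best error for the clock $n\log n$ is $n^{1/2}(\log n)^{-1+o(1)}$.
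\end{abstract}

\section{Introduction}

Let $S:=\{S_i\}_{i\ge0}$ be a simple random walk on $\z^d$ with $S_0=0$. Attach to it i.i.d.\ charges $\{q_i\}_{i\ge1}$, independent of $S$, with $\e(q_1)=0$ and $\e(q_1^2)=1$. The energy of the resulting polymer and its number of self-intersections are
\begin{equation}
H_n:=\sum_{1\le i<j\le n}q_iq_j\1_{\{S_i=S_j\}},\qquad
Q_n:=\sum_{1\le i<j\le n}\1_{\{S_i=S_j\}}.
\end{equation}
The model is due to Kantor and Kardar \cite{KK} and Derrida, Griffiths, and Higgs \cite{DGH}.

Limit theorems for $H_n$ were proved by Chen \cite{C08} (weak limits, moderate deviations, LIL), Chen and Khoshnevisan \cite{CK} (relation to random walk in random scenery), and Guillotin-Plantard and dos Santos \cite{GS} (quenched limits). Our starting point is the strong approximation of Hu and Khoshnevisan \cite{HK}, whose rates are the best that we know of. Their errors are $o(n^{17/24+\epsilon})$ for $d=1$ under six moments, and $O(n^{1/2}\log\log n)$ for $d=2$ and $o(n^{3/8+\epsilon})$ for $d\ge3$ under four moments.

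Write $\ell^x_t$ for the local times of a linear Brownian motion $B$, and put $\kappa:=\sum_{k\ge1}\p\{S_k=0\}$. Given $p>2$, define a clock and a rate by
\begin{equation}\label{clock}
A_n:=\begin{cases}\frac12\int_{-\infty}^\infty(\ell_n^x)^2\,\d x&\text{if $d=1$},\\ Q_n&\text{if $d=2$},\\ \kappa n&\text{if $d\ge3$},\end{cases}
\qquad
\rho_n:=\begin{cases}n^{\frac14+\frac1p}&\text{if $d=1$},\\ n^{\frac1p}\sqrt{\log n}&\text{if $d=2$},\\ n^{\frac1p}&\text{if $d\ge3$}.\end{cases}
\end{equation}
We enlarge the probability space whenever necessary.

\begin{theorem}\label{T1}
Let $p>2$, with $p<6$ if $d=1$. If $\e(|q_1|^p)<\infty$, then one can construct a Brownian motion $\gamma$ independent of $S$ (for $d=1$: Brownian motions $B$ and $\gamma$, with $\gamma$ independent of $(S,B)$) such that
\begin{equation}
H_n=\gamma(A_n)+o(\rho_n)\qquad\text{a.s.}
\end{equation}
If $\e(|q_1|^p)=\infty$, then no construction, with or without independence, gives $H_n=\gamma(A_n)+O(\rho_n)$ a.s.
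\end{theorem}

For $d\ge3$ this is the Koml\'os--Major--Tusn\'ady rate for i.i.d.\ sums \cite{KMT}. Extensions of that rate to dependent sequences, such as \cite{BLW}, need a fast decay of dependence, which can be expected here only when $d$ is large compared with $p$.

The restriction on $p$ in dimension one reflects a change of behavior at $p=6$.

\begin{theorem}\label{T2}
Let $d=1$, $\e(q_1^6)<\infty$ and $\epsilon>0$.

(i) There are $B$ and $\gamma$, with $\gamma$ independent of $(S,B)$, such that $H_n=\gamma(A_n)+o(n^{\frac5{12}+\epsilon})$ a.s.

(ii) If $Z$ is any process such that $(S,Z)$ and $(S,-Z)$ have the same law, then $\p\{H_n-Z_n=O(n^{\frac5{12}-\epsilon})\}\le\frac12$.
\end{theorem}

Part (ii) applies to $Z_n=\gamma(A'_n)$ for every random clock $A'$ such that $\gamma$ is independent of $(S,A')$. It leaves open whether a coupling without this independence can do better.

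In the plane we also find the price of the deterministic clock used in \cite{HK}.

\begin{theorem}\label{T3}
Let $d=2$, $\e(|q_1|^p)<\infty$ for some $p>2$, and $\epsilon>0$. There is a Brownian motion $\gamma$, independent of $S$, such that
\begin{equation}
H_n=\frac1{\sqrt\pi}\,\gamma(n\log n)+o\left(\frac{\sqrt n}{(\log n)^{1-\epsilon}}\right)\qquad\text{a.s.}
\end{equation}
For no Brownian motion, independent of $S$ or not, is this error almost surely $O(\sqrt n/(\log n)^{1+\epsilon})$.
\end{theorem}

The constant is printed as $1/\sqrt{2\pi}$ in \cite{HK}. The value $1/\sqrt\pi$ accounts for the covariance matrix $\frac12I$ of the planar simple walk; compare \cite[(2.29)]{C08}.

In place of the Skorohod embedding used in \cite{HK}, we cut time into blocks and each block into layers, on which the increments of $H$ are almost conditionally independent. Each layer is coupled by Sakhanenko's theorem. The error left by a block is then cancelled by a drift during the next block, so that errors do not accumulate.

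Sections 2, 3 and 4 contain the proofs of the three theorems, in that order.

\section{Proof of Theorem \ref{T1}}

Throughout, $N$ runs over the powers of two. We write $a\preceq b$ if $a=O(N^\epsilon b)$ for every $\epsilon>0$, almost surely, and uniformly over the times up to $2N$, sites and intervals involved. For a sequence $z$ and an interval of integers $F=(s,t]$, let $z(F):=z_t-z_s$. Put
\[
L_n^x:=\sum_{i=1}^n\1_{\{S_i=x\}},\quad v_j:=L_{j-1}^{S_j},\quad
Y_j:=\sum_{i=1}^{j-1}q_i\1_{\{S_i=S_j\}},\quad X_j:=q_jY_j,
\]
so that $H_n=\sum_{j\le n}X_j$ and $Q_n=\sum_{j\le n}v_j$. By time reversal, $v_j$ has the law of $L^0_{j-1}$. With $g_n:=\sum_{k=0}^n\p\{S_k=0\}$, the Markov property gives
\begin{equation}\label{Lmom}
\e[(L_n^0)^r]\le r!\,g_n^r\qquad(r=1,2,\ldots).
\end{equation}
Let $u:=1/p$, and let $\sigma:=\frac14$ if $d=1$ and $\sigma:=0$ otherwise. Then $\rho_n\asymp n^u\sqrt{g_n}=n^{u+\sigma+o(1)}$.

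If $d=1$, we use \cite{KMT} to choose $B$ with $S_n-B(n)=O(\log n)$ a.s.\ and with $\omega:=(S,B)$ independent of the charges. If $d\ge2$, let $\omega:=S$. Conditioning on $\omega$ is denoted by $\p_\omega$ and $\e_\omega$.

Fix $\delta>0$, small in terms of $p$. Let $m$ be the largest power of two not exceeding $N^{\frac12+u+\delta}$, and cut each $(N,2N]$ into \emph{blocks} of length $m$. Together with $\{1\}$, these form a sequence $I_b=(n_{b-1},n_b]$, $b\ge1$, with $n_0=0$.

Call a Brownian motion $\beta$ \emph{compatible} if there is a filtration $\{\mathcal G_b\}_{b\ge0}$ such that, for each $b$,
\begin{itemize}
\item $\omega$, $\{H_n\}_{n\le n_b}$ and $\beta(\cdot\wedge A_{n_b})$ are $\mathcal G_b$-measurable;
\item $\beta(A_{n_b}+\cdot)-\beta(A_{n_b})$ is a Brownian motion independent of $\mathcal G_b$.
\end{itemize}
Its error on the $b$th block is
\[
\eta_b:=\max_{n\in I_b}\left|H_n-H_{n_{b-1}}-\beta(A_n)+\beta(A_{n_{b-1}})\right|.
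\]

\begin{proposition}\label{P}
If $p$ is as in Theorem \ref{T1} and $\e(|q_1|^p)<\infty$, then there is a compatible Brownian motion with $\eta_b=o(\rho_{n_b})$ a.s.
\end{proposition}

The proof is given at the end of this section. The next lemma turns block errors into a global error. It holds for any process $H$, any deterministic blocks, and any nondecreasing $\omega$-measurable clock with $A_0=0$ and $A_n\to\infty$. The use of a drift of finite energy is familiar from asymptotic couplings in ergodic theory; see \cite{HMS}.

\begin{lemma}\label{feedback}
Suppose that $\beta$ is compatible and that a.s.\ the series $\sum_b\eta_b^2/A(I_{b+1})$ is well defined from some index on and converges. Then there is a Brownian motion $\gamma$, independent of $\omega$, such that a.s.
\[
\max_{n\in I_b}|H_n-\gamma(A_n)|\le\eta_{b-1}+\eta_b+O(1).
\]
\end{lemma}

\begin{proof}
Let $e_b:=H(I_b)-\beta(A_{n_b})+\beta(A_{n_{b-1}})$ and $e_0:=0$. Define
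\[
h(s):=\frac{e_b}{A(I_{b+1})}\quad\text{for }A_{n_b}\le s<A_{n_{b+1}},\qquad
\tilde\beta(t):=\beta(t)+\int_0^th(s)\,\d s.
\]
If $n\in I_b$, then $\int_0^{A_n}h$ equals $e_1+\cdots+e_{b-2}$ plus a fraction of $e_{b-1}$, apart from the finitely many terms that precede a block of zero clock length. So the asserted bound holds for $\tilde\beta$.

Given $\omega$, the process $\beta$ is a Brownian motion in the filtration that equals $\mathcal G_b\vee\sigma\{\beta(t):t\le s\}$ for $A_{n_b}\le s<A_{n_{b+1}}$. The drift $h$ is adapted, and $\int_0^\infty h^2<\infty$ a.s. Switch $h$ off when $\int h^2$ reaches $k$, apply Girsanov's theorem, and let $k\to\infty$. This shows that the conditional law of $\tilde\beta$ has a density with respect to Wiener measure on $C[0,\infty)$. By backward martingale convergence and Kolmogorov's 0--1 law, the conditional expectation of this density, given the increments after time $k$, tends to $1$ in $L^1$.

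Goldstein's theorem \cite{G}, \cite[Chapter 4]{Th} states that two random sequences in a Polish space can be coupled so as to agree eventually, provided that the total variation distance between their $k$-fold shifts tends to zero. Apply it to the sequence $\{(\omega,\{\tilde\beta(k+t)-\tilde\beta(k)\}_{0\le t\le1})\}_{k\ge0}$ and to its analogue for a Brownian motion independent of a copy of $\omega$. In the resulting coupling the two copies of $\omega$ coincide. We obtain a Brownian motion $\gamma$, independent of $\omega$, such that $\gamma-\tilde\beta$ is eventually constant.
\end{proof}

We need the following facts about the walk. Here and below, $I$ ranges over the blocks in $(N,2N]$.

\begin{lemma}\label{walk}
(a) $\Lambda:=\max_xL^x_{2N}\preceq N^{2\sigma}$ and $\lambda:=\max_{I,x}L^x(I)\preceq m^{2\sigma}$.

(b) For intervals $F\subset(0,2N]$,
\[
\left|\sqrt{Q(F)}-\sqrt{A(F)}\right|\preceq\begin{cases}|F|^{1/2}N^{1/12}&\text{if $d=1$},\\1&\text{if $d\ge2$}.\end{cases}
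\]

(c) $\sum_I1/A(I)\preceq N^{1-2\sigma}/m^2$.
\end{lemma}

We first deduce the theorem from these statements.

\begin{proof}[Proof of Theorem \ref{T1}]
By Proposition \ref{P} and Lemma \ref{walk}(c), the terms of $\sum_b\eta_b^2/A(I_{b+1})$ with $I_{b+1}\subset(N,2N]$ add up to
$\preceq\rho_N^2N^{1-2\sigma}/m^2\preceq N^{-2\delta}$.
This is summable over powers of two, so Lemma \ref{feedback} gives the first assertion.

Now let $\e(|q_1|^p)=\infty$. By \eqref{Lmom} and the Paley--Zygmund inequality, $v_n$ is at least a constant multiple of $g_n$ with probability bounded below. Also $\inf_k\p\{|q_1+\cdots+q_k|\ge\sqrt k/2\}>0$, by the central limit theorem. Hence $\p\{|Y_n|\ge c\sqrt{g_n}\}\ge c$ for some $c>0$ and all large $n$. Fix $M$, and let
\[
p_n:=\p\{|q_1|>Mn^u\},\qquad E_n:=\{|q_n|>Mn^u,\ |Y_n|\ge c\sqrt{g_n}\}.
\]
Then $\sum p_n=\infty$, $\p(E_n)\ge cp_n$, and $\p(E_n\cap E_k)\le p_np_k$ for $n\ne k$. The Kochen--Stone lemma gives $\p\{E_n\text{ i.o.}\}\ge c^2$. Since $M$ is arbitrary, $\limsup|H_n-H_{n-1}|/\rho_n=\infty$ with probability at least $c^2$.

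On the other hand, $A_n-A_{n-1}\le n^{2\sigma+o(1)}$ a.s., by Lemma \ref{walk}. The Brownian modulus of continuity \cite[Theorem 1.2.1]{CR} then gives $\gamma(A_n)-\gamma(A_{n-1})=o(\rho_n)$ a.s., whatever the joint law of $\gamma$ and $A$.
\end{proof}

To prove Lemma \ref{walk} we use a moment bound, whose method of proof is standard \cite{C10}.

\begin{lemma}\label{inter}
Let $r\ge2$ be an integer and $0<\epsilon<1$. For all intervals $F\subset(0,2N]$,
\begin{align*}
\left\|Q(F)-\pi^{-1}|F|\log N\right\|_r&\le C|F|\,(N/|F|)^\epsilon&&\text{if $d=2$},\\
\left\|Q(F)-\kappa|F|\right\|_r&\le C|F|^{1/2}\log^2(4N)&&\text{if $d\ge3$}.
\end{align*}
\end{lemma}

\begin{proof}
Let $\mathcal I_{n,n'}$ count the pairs $0\le i\le n$, $0\le j\le n'$ with $S_i=S'_j$, where $S'$ is an independent copy of $S$. Let $G_n(x):=\sum_{k=0}^n\p\{S_k=x\}$. Ordering the visits shows that the expected product of the numbers of visits to $x_1,\ldots,x_r$ during $[0,n]$ is at most
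\[
\sum_\varpi\prod_{l=1}^rG_n(x_{\varpi(l)}-x_{\varpi(l-1)}),\qquad x_{\varpi(0)}:=0,
\]
the sum being over permutations. For conjugate exponents $a,a'$, H\"older's inequality on $(\z^d)^r$ therefore gives $\|\mathcal I_{n,n'}\|_r\le C\|G_n\|_{\ell^a}\|G_{n'}\|_{\ell^{a'}}$. The local limit theorem gives $\|G_n\|_{\ell^a}\le C\sum_{k\le n}(1+k)^{-d/(2a')}$. Taking $a'=1/\epsilon$ and $a'=3$, respectively, we find for $n,n'\ge1$ that
\begin{equation}\label{I}
\|\mathcal I_{n,n'}\|_r\le Cn(n'/n)^\epsilon\quad(d=2),\qquad
\|\mathcal I_{n,n'}\|_r\le C\sqrt n\log(2n')\quad(d\ge3).
\end{equation}

Let $n:=|F|$. By time reversal, the number of pairs $i<j$ counted by $Q(F)$ with $i\notin F$ is stochastically at most $\mathcal I_{n,2N}$. The number of the other pairs has the law of $Q_n$. Halve $(0,n]$ repeatedly, and sort the pairs according to the step that separates them. Step $l$ contributes at most $2^l$ independent variables, each stochastically at most $\mathcal I_{k,k}$ with $k=\lceil n2^{-l}\rceil$. Burkholder's inequality and \eqref{I} bound $\|Q_n-\e Q_n\|_r$ by $Cn$ if $d=2$, and by $C\sqrt n\log^2(2n)$ if $d\ge3$. Finally, $\e Q_n=\sum_{k=1}^n(n-k)\p\{S_k=0\}$ equals $\pi^{-1}n\log n+O(n)$ and $\kappa n+O(\sqrt n)$, respectively.
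\end{proof}

We shall often use the following inequality. Let $\xi_i$ be martingale differences whose conditional variances add up to $\langle\xi\rangle$. For $y,V>0$ and $r\ge1$,
\begin{equation}\label{F}
\p\Big\{\max_k\Big|\sum_{i\le k}\xi_i\Big|\ge y,\ \max_i|\xi_i|\le\frac yr,\ \langle\xi\rangle\le V\Big\}\le2\Big(\frac{{\rm e}rV}{y^2}\Big)^r.
\end{equation}
This is Freedman's inequality \cite[Theorem 4.1]{Fr} for the supermartingale differences $\pm\xi_i\1_{\{\pm\xi_i\le y/r\}}$. It contains the Fuk--Nagaev bound
\begin{equation}\label{FN}
\p\Big\{\max_{l\le k}|q_1+\cdots+q_l|\ge y\Big\}\le k\,\p\{|q_1|>y/r\}+2({\rm e}rk/y^2)^r.
\end{equation}

\begin{proof}[Proof of Lemma \ref{walk}]
(a) Apply \eqref{Lmom}, with $r$ large, to the walks started at each time $j\le2N$, and use the Borel--Cantelli lemma.

(b) For $d=2$ there is nothing to prove. For $d\ge3$, Lemma \ref{inter} and the Borel--Cantelli lemma give $|Q(F)-\kappa|F||\preceq|F|^{1/2}$, which suffices.

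Let $d=1$. We claim that for $h\ge1$, $|x-y|\le h$ and $t,n\le2N$,
\begin{equation}\label{holder}
\big|\sqrt{\ell_t^x}-\sqrt{\ell^y_t}\big|\preceq\sqrt h,\qquad
\big|\sqrt{L_n^x}-\sqrt{L^y_n}\big|\preceq\sqrt h.
\end{equation}
For $x<y$, Tanaka's formula gives $|\ell_t^x-\ell_t^y|\le2(y-x)+2|M_t|$, where $M$ is a continuous martingale with $\langle M\rangle_t=\int_x^y\ell_t^z\,\d z$. The exponential martingale inequality, applied at dyadic values of the bracket, shows that $|M_t|\preceq(1+\langle M\rangle_t)^{1/2}$ simultaneously for $t\le2N$ and $x,y\in N^{-1}\z\cap[-N,N]$. By scaling and the H\"older continuity of local time, $\ell_t$ eventually varies by at most $1$ between neighboring grid points, and it vanishes outside $[-N,N]$. So on every interval of length $h$,
\[
\max\ell_t-\min\ell_t\preceq h+(h\max\ell_t)^{1/2}.
\]
If $\max\ell_t>h$, divide by $(\max\ell_t)^{1/2}$ to get the first bound in \eqref{holder}; otherwise that bound is trivial. The second bound follows in the same way, from \eqref{F} and the martingales $(S_n-x)^+-\frac12\#\{0\le i<n:S_i=x\}$.

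Eventually $|S_i-B(t)|\le\Delta:=\log^2N$ whenever $t\in[i-1,i]$ and $i\le2N$. Hence, for $t\in[j-1,j]$ and $h:=N^{1/6}$,
\[
\int_{|y-S_j|\le h-\Delta}\ell_t^y\,\d y-1\le\sum_{|y-S_j|\le h}L_{j-1}^y\le\int_{|y-S_j|\le h+\Delta}\ell_t^y\,\d y.
\]
Divide by $2h$, take square roots, and use \eqref{holder} and (a). This gives
\[
\Big|\sqrt{v_j}-\sqrt{\ell_t^{B(t)}}\Big|\preceq\sqrt h+N^{1/4}/h\preceq N^{1/12}.
\]
The occupation formula gives $A_n=\int_0^n\ell_t^{B(t)}\,\d t$, so (b) follows from the triangle inequality in $L^2(\d t)$.

(c) The case $d\ge3$ is trivial. If $d=2$, count the even $j\in I$ with $S_j=S_{j-2}$. Hoeffding's inequality shows that eventually $Q(I)\ge m/16$ for all $I$.

If $d=1$, then the walk visits $\preceq\sqrt m$ sites during a block, and the Cauchy--Schwarz inequality yields $m^{3/2}\preceq Q(I)$. Since $m\ge\sqrt N$ for large $N$, part (b) shows that eventually $A(I)\ge\frac12(Q(I)+m)$. Comparing arithmetic and harmonic means, we get
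\[
\sum_I\frac1{A(I)}\le\frac2{m^2}\sum_{N<j\le2N}\frac1{1+v_j}.
\]
The classical formula $\p\{L_{2n}^0=k\}=2^{k-2n}\binom{2n-k}n$ gives $\max_k\p\{v_j=k\}\le Cj^{-1/2}$. So the last sum has mean $O(\sqrt N\log N)$, and is therefore $\preceq\sqrt N$.
\end{proof}

The next lemma changes the clock of a Gaussian process. It rests on L\'evy's dyadic construction, which was used for a similar purpose by Merlev\`ede and Rio \cite{MR}.

\begin{lemma}\label{haar}
Let $a_j,a_j'\ge0$ for $1\le j\le n$, and let
\[
D:=\max_F\Big|\Big(\sum_{j\in F}a_j\Big)^{1/2}-\Big(\sum_{j\in F}a'_j\Big)^{1/2}\Big|,
\]
the maximum being over intervals. There are jointly Gaussian centered vectors $Z$ and $Z'$, each with independent coordinates, of variances $a_j$ and $a_j'$ respectively, such that
\[
{\rm Var}\Big(\sum_{j\le t}(Z_j-Z_j')\Big)\le CD^2\log(2n)\qquad\text{for all }t\le n.
\]
\end{lemma}

\begin{proof}
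Adding zeros, we may assume that $n$ is a power of two. Regard $a$ as a measure. The space $L^2(a)$ has an orthonormal basis made of a constant and the Haar functions
\[
\Big(\frac{a(F_-)a(F_+)}{a(F)}\Big)^{1/2}\Big(\frac{\1_{F_-}}{a(F_-)}-\frac{\1_{F_+}}{a(F_+)}\Big),
\]
where $F$ is a dyadic interval whose halves $F_\pm$ have positive mass. Assign independent standard normal variables to the constant and to all dyadic intervals. Define $\sum_{j\le t}Z_j$ by expanding $\1_{[1,t]}$ in this basis and replacing each basis function by its normal variable. Define $Z'$ from $a'$ with the same normal variables.

Only the constant and the $\log_2n$ intervals $F\ni t$ contribute. Their coefficients have the forms
\[
\frac{x^2}{\sqrt{x^2+y^2}}\qquad\text{and}\qquad\frac{x^2z}{\sqrt{x^2+y^2}\sqrt{x^2+y^2+z^2}}\qquad(0/0:=0),
\]
where $x^2,y^2,z^2$ are the masses of intervals determined by $t$ and $F$. With $(x,y)=\varrho(\cos\theta,\sin\theta)$, these functions are $\varrho\cos^2\theta$ and $\varrho z(\varrho^2+z^2)^{-1/2}\cos^2\theta$. They have bounded gradients in $(x,y,z)$. So each coefficient changes by at most $CD$ when $a$ is replaced by $a'$.
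\end{proof}

For the rest of this section we assume the hypotheses of Proposition \ref{P}. The exact rate $\rho_n$ comes from the contribution of a single site.

\begin{lemma}\label{site}
Almost surely,
\[
\max_{I,x}\ \max_{t\in I}\Big|\sum_{j\in I,\,j\le t}X_j\1_{\{S_j=x\}}\Big|=o(\rho_N).
\]
\end{lemma}

\begin{proof}
For $i\le2N$ let
\[
W_i:=\max_{t\le2N}\Big|\sum_{j\le t,\,j\ne i}q_j\1_{\{S_j=S_i\}}\Big|,
\]
which is independent of $q_i$. Put $g:=g_{2N}\ge1$. By \eqref{Lmom}, the number of charges in this sum has $r$th moment $O(g^r)$. Applying \eqref{FN} conditionally on $S$, with an integer $r\ge p$, we obtain
\begin{align*}
\p\{W_i>y\sqrt g\}&\le Cg\,\p\{|q_1|>y\sqrt g/r\}+Cy^{-2r}\\
&\le Cy^{-2}\e(q_1^2;\,|q_1|>y/r)+Cy^{-2r}.
\end{align*}
Since $p>2$, the last expression is integrable against $y^{p-1}\d y$ on $[1,\infty)$. Thus all the $W_i/\sqrt g$ are stochastically dominated by one variable $\zeta\in L^p$, which we take independent of $q_1$. For each $\epsilon>0$, the sum of $N\p\{|q_1|\zeta>\epsilon N^u\}$ over powers of two is finite. Hence
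\begin{equation}\label{jump}
\max_{i\le2N}|q_i|W_i=o(\rho_N)\qquad\text{a.s.}
\end{equation}

Let $d\ge2$ and $\epsilon>0$. Given $S$, the expected number of $k$-tuples of charges of index at most $2N$ that share a site and all exceed $N^{u/k+\epsilon}$ in modulus is $O(\Lambda^{k-1}N^{-kp\epsilon})$. Take $k=2,3$. Eventually, at every site, the second and third largest moduli are at most $N^{u/2+\epsilon}$ and $N^{u/3+\epsilon}$. If $q_i$ has the largest modulus at $x$, then the products containing $q_i$ contribute at most $2|q_i|W_i$ to the sum in the lemma. The others contribute at most $\Lambda^2N^{5u/6+2\epsilon}$, which is $o(\rho_N)$ for small $\epsilon$.

Let $d=1$. Since $\max_{i\le2N}|q_i|=o(N^u)$ a.s., \eqref{F} gives $|Y_j|\preceq N^{\max(u,1/4)}$. Under $\p_\omega$ the sum in the lemma is a martingale in $t$. Its jumps are $o(\rho_N)$ by \eqref{jump}, and its bracket is at most
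\[
\lambda\max_{j\le2N}Y_j^2\preceq N^{\frac14+\frac u2+\frac\delta2+\max(2u,\frac12)}\le\rho_N^2N^{-\delta},
\]
because $\frac16<u<\frac12$ and $\delta$ is small. Apply \eqref{F} with $y=\epsilon\rho_N$ and $r$ large, and sum over the at most $N$ relevant pairs $(I,x)$.
\end{proof}

Our last tool is Sakhanenko's theorem \cite{Sa}, \cite[Theorem 3.3]{Li}. For $r>2$, independent centered variables $\xi_j$ can be coupled with independent centered normal variables $\xi_j'$ of the same variances so that
\begin{equation}\label{Sak}
\e\max_t\Big|\sum_{j\le t}(\xi_j-\xi_j')\Big|^r\le C_r\sum_j\e|\xi_j|^r.
\end{equation}
We apply this conditionally. The coupling can be chosen measurably in the conditional laws \cite[Corollary 5.22]{Vi}, and each coupling below is realized with a fresh independent uniform variable.

\begin{proof}[Proof of Proposition \ref{P}]
We work under $\p_\omega$, for an $\omega$ that satisfies Lemma \ref{walk}. Let $\tau:=N^{\frac u2+\frac{2\delta}{p-2}}$ and $K:=N^\sigma\tau$, and put
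\[
(J,\Theta):=\big(\lceil N^{u-2\delta}\rceil,\,N^{\frac14+\delta}\big)\ \text{ if }d=1,\qquad
(J,\Theta):=(1,\tau)\ \text{ if }d\ge2.
\]
For small $\delta$ we have $\Theta\ge\max(\tau,N^{\sigma+\delta})$, and
\begin{align}
m(J-1)+mN^{2\sigma}\tau^{2-p}&\preceq\rho_N^2N^{-\delta},\label{par1}\\
(1+\lambda/J)(K^2+J\Theta^2)&\preceq\rho_N^2N^{-\delta}.\label{par2}
\end{align}
The first bound is a substitution. The left side of \eqref{par2} is $\preceq N^{u+O(\delta)}$ if $d\ge2$, and $\preceq N^{\frac34+\frac u2+O(\delta)}$ if $d=1$. The inequality $\frac34+\frac u2<\frac12+2u$ is exactly the condition $p<6$.

\medskip\noindent\emph{Step 1: Layers and truncation.}
If $j\in I$ is the $k$th visit to $S_j$ during $I$, put $j$ in layer number $\lceil k/J\rceil$ of $I$. A block has at most $1+\lambda/J$ layers. Order all layers by block, and then by number. Let $Y_j'$ be the sum of the $q_i$ for which $S_i=S_j$ and $i$ lies in an earlier layer than $j$. All these $i$ precede $j$, and $Y_j-Y'_j$ is a sum of at most $J-1$ other charges. Define
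\begin{gather*}
X_j':=q_jY'_j,\qquad \Omega_j:=\{|Y_j'|\le\Theta,\ |X_j'|\le K\},\\
\bar X_j:=X_j'\1_{\Omega_j}-\e_\omega(X_j'\1_{\Omega_j}\mid Y_j'),\qquad
s_j^2:=\e_\omega(\bar X_j^2\mid Y_j'),\qquad a_j:=\e_\omega(s_j^2).
\end{gather*}
Then $|\bar X_j|\le2K$ and $s_j\le\Theta$. The $\bar X_j$ are martingale differences, and $\bar X_j$ depends only on charges at the site $S_j$.

We have $\e_\omega|X_j'|^p\le C\Lambda^{p/2}$. Using this, and integrating \eqref{FN} with $r$ large, we find
\[
\chi_j:=\e_\omega(X_j'^2;\Omega_j^c)\le C\left(K^{2-p}\Lambda^{p/2}+\Lambda\Theta^{2-p}+\Theta^2(\Lambda/\Theta^2)^r\right)\preceq N^{2\sigma}\tau^{2-p}.
\]
Since $\e_\omega(X'_j\mid Y'_j)=0$, both $\e_\omega[(X_j-\bar X_j)^2]$ and $v_j-a_j$ lie in $[0,2(J-1)+2\chi_j]$. By \eqref{par1},
\begin{equation}\label{var}
\sum_{j\in I}\e_\omega[(X_j-\bar X_j)^2]+\sum_{j\in I}(v_j-a_j)\preceq\rho_N^2N^{-\delta}.
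\end{equation}

\medskip\noindent\emph{Step 2: The truncation error.}
For $t\in I$ let
\[
R^x(t):=\sum_{j\in I,\,j\le t}(X_j-\bar X_j)\1_{\{S_j=x\}}.
\]
The part of this sum that comes from the $\bar X_j$ is a martingale with jumps at most $2K$ and bracket at most $\lambda\Theta^2$. By \eqref{F} and \eqref{par2} it is uniformly $o(\rho_N)$ a.s. With Lemma \ref{site}, this gives $\max_{x,t}|R^x(t)|=o(\rho_N)$ a.s.

For fixed $t$, the $R^x(t)$ are independent and centered as $x$ varies, and their total variance is bounded by \eqref{var}. Apply \eqref{F} to the sum over $x$, with $y=\epsilon\rho_N$ and $r$ large. A union bound over $t$ and the Borel--Cantelli lemma give
\begin{equation}\label{step2}
\max_I\max_{t\in I}\Big|\sum_{j\in I,\,j\le t}(X_j-\bar X_j)\Big|=o(\rho_N)\qquad\text{a.s.}
\end{equation}

\medskip\noindent\emph{Step 3: Coupling the layers.}
We carry out Steps 3 and 4 one block at a time. Fix $r>16/\delta$. Consider layer $l$ of $I$, with its indices in increasing order. Let $\mathcal H$ be generated by $\omega$, the charges of all earlier layers, and the auxiliary variables used so far. Given $\mathcal H$, the $\bar X_j$ of this layer are independent and centered, with variances $s_j^2$.

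Conditionally on $\mathcal H$, couple them by \eqref{Sak} with normal variables of variances $s_j^2$. Then couple the latter, by Lemma \ref{haar}, with normal variables $Z_j$ of variances $a_j$. The conditional law of $\{Z_j\}$ depends only on $\omega$, so this vector is independent of $\mathcal H$ under $\p_\omega$.

We estimate the random quantity $D$ of Lemma \ref{haar}. Let $\Sigma$ be the sum of the $s_j^2$ over an interval of the layer, and $\mu:=\e_\omega\Sigma$. Grouped by site, $\Sigma$ is a sum of independent variables with values in $[0,J\Theta^2]$. Rosenthal's inequality gives $\|\Sigma-\mu\|_r\le C(\sqrt{J\Theta^2\mu}+J\Theta^2)$. Since
\[
|\sqrt\Sigma-\sqrt\mu|\le\min\big(|\Sigma-\mu|/\sqrt\mu,\ |\Sigma-\mu|^{1/2}\big),
\]
it follows that $\|\sqrt\Sigma-\sqrt\mu\|_r\le C\sqrt J\Theta$. There are at most $N^2$ intervals, so $\|D\|_r\le CN^{2/r}\sqrt J\Theta$.

Let $\Delta_l(t)$ be the sum of $\bar X_j-Z_j$ over the indices $j\le t$ of the layer. We have shown that
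\[
\e_\omega(\Delta_l(t)\mid\mathcal H)=0,\qquad\|\Delta_l(t)\|_r\preceq N^{2/r}(K+\sqrt J\Theta).
\]
For fixed $t$ these are martingale differences in $l$. Burkholder's inequality and \eqref{par2} give $\|\sum_l\Delta_l(t)\|_r\preceq N^{2/r}\rho_NN^{-\delta/2}$. Therefore
\begin{equation}\label{step3}
\p_\omega\Big\{\max_I\max_{t\in I}\Big|\sum_{j\in I,\,j\le t}(\bar X_j-Z_j)\Big|>\rho_NN^{-\delta/4}\Big\}\preceq N^{3-r\delta/4},
\end{equation}
which is summable.

\medskip\noindent\emph{Step 4: Passing to the clock $A$.}
Under $\p_\omega$, the $Z_j$, $j\in I$, are independent normal variables, independent of everything used in earlier blocks. By \eqref{var} and Lemma \ref{walk}(b), for intervals $F\subset I$,
\[
\Big|\Big(\sum_{j\in F}a_j\Big)^{1/2}-\sqrt{A(F)}\Big|\preceq\rho_NN^{-\delta/2}.
\]
For $d=1$ we have used $mN^{1/6}\le\rho_N^2N^{-\delta}$, which again holds because $p<6$. Lemma \ref{haar} now provides independent normal variables $Z_j'$ of variances $A_j-A_{j-1}$. By Gaussian tail bounds, the partial sums of $Z_j-Z'_j$ within the blocks are uniformly $o(\rho_N)$ a.s.

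Set $\beta(A_j)-\beta(A_{j-1}):=Z_j'$ and interpolate by independent Brownian bridges; on $[0,A_1]$ use an independent Brownian motion. Let $\mathcal G_b$ be generated by $\omega$ and all variables used in the first $b$ blocks. Then $\beta$ is compatible, and \eqref{step2} and \eqref{step3} complete the proof.
\end{proof}

\section{Proof of Theorem \ref{T2}}

Part (i) is Theorem \ref{T1} with $p$ close to $6$. For (ii) we use the fact that a gain of energy at a site raises the variance of later increments there. We measure this effect by an odd function of the path, which is positive for $H$ and for all paths near $H$.

Fix $0<\delta<\min(\epsilon,\frac16)$. In this section $m$ is the largest power of two not exceeding $N^{\frac23-\delta}$, and
\[
w:=\sqrt m\log N,\qquad M:=\sqrt{N/m},\qquad\varsigma^2:=m\sqrt N,\qquad\eta:=N^{\frac5{12}-\delta}.
\]
Cut $(0,2N]$ into blocks of length $m$. Call a block \emph{early} if it lies in $(0,N]$, and \emph{late} otherwise. The \emph{label} of the block $(s,s+m]$ is $\lfloor S_s/w\rfloor$. Almost surely, for large $N$, the walk moves by at most $w$ during each block. There are $\preceq M$ labels in use, and each is carried by at most $(3w+1)\Lambda/m\preceq M$ blocks.

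For a path $z$ with $z_0=0$, define
\[
U_c(z):=\sum_{\substack{I\text{ late}\\ \text{label }c}}\big(z(I)^2-Q(I)\big),\qquad
V_c(z):=\sum_{\substack{I\text{ early}\\ |\text{label}-c|\le2}}z(I),
\]
and $T(z):=\sum_cU_c(z)V_c(z)$. Since $T(-z)=-T(z)$, the hypothesis on $Z$ gives
\begin{equation}\label{half}
\p\{T(Z)>0\}\le\tfrac12.
\end{equation}

We first compute the conditional mean of $T(H)$. If $I$ is early and $I'$ is late, then
\begin{align*}
\e_\omega\big[H(I)\,(H(I')^2-Q(I'))\big]&=\sum_{j\in I'}\e_\omega[H(I)Y_j^2]\\
&=2\,\#\{(i,i',j):1\le i<i'\in I,\ j\in I',\ S_i=S_{i'}=S_j\}.
\end{align*}
Blocks that visit a common site have labels differing by at most $2$. Hence, for large $N$,
\begin{equation}\label{mean}
\e_\omega T(H)=\sum_xL_N^x(L^x_N-1)(L^x_{2N}-L^x_N).
\end{equation}
By the invariance principle for local times \cite{Re}, this sum divided by $N^2$ converges in law to $\int(\ell_1^x)^2(\ell_2^x-\ell_1^x)\,\d x$. The limit is a.s.\ positive, because the integrand is continuous and a.s.\ positive at $x=B(1)$.

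Next we bound the fluctuations; norms are taken under $\p_\omega$. Burkholder's inequality gives $\|Y_j\|_6\le C\sqrt{v_j}$, then $\|H(I)\|_6\le C\sqrt{Q(I)}\preceq\varsigma$, and then
\begin{equation}\label{V}
\|V_c(H)\|_6\preceq\varsigma\sqrt M.
\end{equation}
For $I=(s,s+m]$ let $\Pi_I:=\e_\omega(H(I)^2\mid q_1,\ldots,q_s)$. The terms $H(I)^2-\Pi_I$ are martingale differences, and contribute $\preceq\varsigma^2\sqrt M$ to $\|U_c(H)\|_3$. The remaining terms are
\[
\Pi_I-Q(I)=\sum_{j\in I}\Big[\Big(\sum_{i\le s}q_i\1_{\{S_i=S_j\}}\Big)^2-L_s^{S_j}\Big].
\]
Sum these over the late blocks of label $c$ and group by site. We get at most $3w+1$ independent centered variables, each of $L^3$-norm at most $C\Lambda^2$. They contribute $\preceq m^{1/4}N\le\varsigma^2\sqrt M$, as $m\ge\sqrt N$. Thus
\begin{equation}\label{U}
\|U_c(H)\|_3\preceq\varsigma^2\sqrt M.
\end{equation}
The products $U_c(H)V_c(H)$ and $U_{c'}(H)V_{c'}(H)$ involve disjoint sets of sites when $|c-c'|>6$. Consequently
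\begin{equation}\label{varT}
{\rm Var}_\omega T(H)\le C\sum_c\|U_c(H)\|_3^2\|V_c(H)\|_6^2\preceq\varsigma^6M^3\preceq N^{4-\frac{3\delta}2}.
\end{equation}

Finally, suppose that $\max_{n\le2N}|H_n-z_n|\le\eta$. Then $|V_c(H)-V_c(z)|\preceq\eta M$. Also, $|U_c(H)-U_c(z)|$ is at most the sum of $4\eta|H(I)|+4\eta^2$ over the late blocks of label $c$, and this sum has $L^2$-norm $\preceq\eta\varsigma M$. By \eqref{V} and \eqref{U}, the supremum over all such $z$ satisfies
\begin{equation}\label{pert}
\e_\omega\sup_z|T(H)-T(z)|\preceq\eta\varsigma^2M^{5/2}+\eta^2\varsigma M^3\preceq N^{2-\frac{3\delta}4}.
\end{equation}

By \eqref{mean}, \eqref{varT} and \eqref{pert}, with probability tending to one we have $T(z)>0$ for all such $z$. In view of \eqref{half},
\[
\limsup_{N\to\infty}\p\Big\{\max_{n\le2N}|H_n-Z_n|\le\eta\Big\}\le\tfrac12.
\]
If $H_n-Z_n=O(n^{\frac5{12}-\epsilon})$, then the event in braces holds for all large $N$. Fatou's lemma proves (ii).\qed

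\section{Proof of Theorem \ref{T3}}

We may assume that $\epsilon<1$. In this section $N=2^k$ and $A_n:=\pi^{-1}n\log n$, with $A_0:=0$. By Theorem \ref{T1}, we may replace $H_n$ in both assertions by $\Gamma_n:=\gamma_1(Q_n)$, where $\gamma_1$ is a Brownian motion independent of $S$. By scaling, we are to compare $\Gamma_n$ with $\gamma(A_n)$. Lemma \ref{inter} gives, for all $r\ge2$, $\theta>0$ and intervals $F\subset(N,2N]$,
\begin{equation}\label{QA}
\|Q(F)-A(F)\|_r\le C|F|\,(N/|F|)^\theta.
\end{equation}

We begin with the construction. For large $k$, cut $(N,2N]$ into $\asymp k^3$ equal cells $F$, and group these into $\asymp k^{1-\epsilon}$ equal blocks $I$. The remaining initial segment is one cell and one block. Then $A(F)\asymp Nk^{-2}$ and $A(I)\asymp Nk^\epsilon$. Use \eqref{QA} with $\theta$ small and $r$ large. By the Borel--Cantelli lemma, eventually every cell satisfies
\[
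|Q(F)-A(F)|\le k^{-1+\epsilon/4}A(F).
\]
For each cell, rescale the corresponding piece of $\gamma_1$, of duration $Q(F)$, to a Brownian path of duration $A(F)$; if $Q(F)=0$, use an independent Brownian path. Concatenating the pieces gives a Brownian motion $\beta$ that is compatible with $\Gamma$ and $A$.

Given $S$, the errors at the cell endpoints of a block $I$ are partial sums of independent centered normal variables, of total variance
\[
\sum_{F\subset I}\big(\sqrt{Q(F)}-\sqrt{A(F)}\big)^2\le k^{-2+\epsilon/2}A(I).
\]
Within a cell, both Brownian motions run for a time $O(Nk^{-2})$. There are $O(k^3)$ cells, so Gaussian maximal inequalities give, a.s.\ for the blocks $I_b\subset(N,2N]$,
\[
\eta_b^2=O\big(k^{-2+\epsilon/2}A(I_b)\log k\big)=o(Nk^{-2+2\epsilon}).
\]
These blocks contribute $O(k^{-1-\epsilon/2}\log k)$ to $\sum_b\eta_b^2/A(I_{b+1})$. Lemma \ref{feedback} therefore proves the first assertion.

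For the second, suppose that $\Gamma'_n:=\gamma(A_n)$ satisfies $\Gamma_n-\Gamma'_n=O(\sqrt n/(\log n)^{1+\epsilon})$ a.s. Now cut $(N,2N]$ into $\asymp k^{1+\epsilon}$ equal intervals $F$, and define
\[
\Psi_k(z):=\frac1N\sum_F\big(z(F)^2-A(F)\big),\qquad
\Phi_k:=\frac1N\sum_F\big(Q(F)-A(F)\big).
\]
The $\Psi_k(\Gamma')$ are independent and centered, with variances $O(k^{1-\epsilon})$. Given $S$, the $\Psi_k(\Gamma)-\Phi_k$ are independent and centered, and by \eqref{QA} their unconditional variances are also $O(k^{1-\epsilon})$. So the Ces\`aro means of both sequences tend to zero in $L^2$.

By Chebyshev's inequality and the Borel--Cantelli lemma, $\sum_F\Gamma'(F)^2=O(Nk)$ a.s. Our assumption gives $\sum_F(\Gamma(F)-\Gamma'(F))^2=O(Nk^{-1-\epsilon})$. The Cauchy--Schwarz inequality then yields $\Psi_k(\Gamma)-\Psi_k(\Gamma')=O(k^{-\epsilon/2})$ a.s. It follows that the Ces\`aro means of $\Phi_k$ tend to zero in probability. They are bounded in $L^2$, by \eqref{QA} for the interval $(N,2N]$. Hence the Ces\`aro means of $\e\Phi_k$ tend to zero.

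However, the asymptotics of the Landau constants \cite{Wa} state that
\[
\sum_{i=0}^n\p\{S_{2i}=0\}=\sum_{i=0}^n\binom{2i}i^216^{-i}=\frac{\log n+\log16+c_0}\pi+o(1),
\]
where $c_0$ is Euler's constant. Thus $\e v_j=\pi^{-1}(\log j+\log8+c_0)-1+o(1)$, whereas $A_j-A_{j-1}=\pi^{-1}(\log j+1)+o(1)$. Therefore
\[
\lim_{k\to\infty}\e\Phi_k=\frac{\log8+c_0-1}\pi-1<0,
\]
which is a contradiction.\qed

\end{document}
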